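# The Selberg trace formula for the Dirac operator from a scalar kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bolte–Stiepan trace formula for the Dirac operator on a compact hyperbolic surface, for every unitary multiplier system and every admissible test function. An explicit change of frame turns each Dirac eigenspinor into two eigenfunctions of the ordinary Laplacian. The formula then follows from a scalar radial kernel, and the spinor bundle enters the geometric side only through the numbers $\chi(\gamma)\operatorname{tr}\gamma$. No other trace formula is assumed.

## 1. The theorem

Let $\mathbb H=\{z=x+iy:y>0\}$, with hyperbolic distance $d$, area element $d\mu=y^{-2}dx\,dy$ and Laplacian $\Delta=4y^2\partial_z\partial_{\bar z}$. Let $\Gamma\subset\mathrm{PSL}(2,\mathbb R)$ be discrete, cocompact and torsion-free. Let $F$ be a closed Dirichlet polygon for $\Gamma$, of area $A(F)$. Let $\chi$ be a unitary character of the preimage $\bar\Gamma\subset\mathrm{SL}(2,\mathbb R)$, with $\chi(-I)=-1$.

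For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in \mathrm{SL}(2,\mathbb R)$ put
$$
J_\gamma(z)=\frac1{|cz+d|}\begin{pmatrix}cz+d&0\\0&c\bar z+d\end{pmatrix}.
$$
A *spinor* is a function $\Psi:\mathbb H\to\mathbb C^2$ with $\Psi(\gamma z)=\chi(\gamma)J_\gamma(z)\Psi(z)$ for all $\gamma\in\bar\Gamma$. The Dirac operator on spinors is
$$
D=i\begin{pmatrix}0& iy\partial_x+y\partial_y-\frac12\\ -iy\partial_x+y\partial_y-\frac12&0\end{pmatrix}.
$$
It is elliptic and self-adjoint. Hence $L^2(F,\mathbb C^2)$ has an orthonormal basis of smooth eigenspinors $\Psi_\nu$, with real eigenvalues $\lambda_\nu$ of finite multiplicity.

The matrix $\sigma=\operatorname{diag}(1,-1)$ maps spinors to spinors and anticommutes with $D$, so the spectrum is symmetric about $0$. Let $\rho_0\le\rho_1\le\cdots$ list half of the zero eigenvalues and all the positive ones, with multiplicity. The number of zero eigenvalues is even, as we verify in §3.5.

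An even function $h$ is *admissible* if, for some $\beta>\frac12$ and $\delta>0$, it is holomorphic on the strip $|\operatorname{Im}\rho|\le\beta$ and is $O((1+|\operatorname{Re}\rho|)^{-2-\delta})$ there. Put
$$
g(u)=\frac1{2\pi}\int_{\mathbb R}h(\rho)e^{-i\rho u}\,d\rho .
$$

**Theorem** (Bolte–Stiepan [BS, Theorem 1]). *For every admissible $h$,*
$$
\sum_{m\ge0}h(\rho_m)=\frac{A(F)}{4\pi}\int_{\mathbb R}\rho\,h(\rho)\coth(\pi\rho)\,d\rho
+\sum_{\{\gamma_p\}}\sum_{n\ge1}\chi(\gamma_p^n)\,\frac{l_p\,g(nl_p)}{2\sinh(nl_p/2)},
$$
*and both sides converge absolutely. Here $\{\gamma_p\}$ runs over the primitive conjugacy classes of $\Gamma$, each $\gamma_p$ is lifted to $\bar\Gamma$ with positive trace, and $l_p$ is its translation length.*

## 2. Earlier proofs and what is new

### Earlier proofs

Bolte and Stiepan [BS] solve a singular system of differential equations for the matrix Green function of $D$ in terms of hypergeometric functions. They obtain the identity term from a digamma limit and the hyperbolic terms by summing a hypergeometric series.

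As they note, their formula is equivalent, through $D^2$, to the trace formula for the weight-one Maass Laplacian, for which see Hejhal [He]. Much more general formulas are available by representation theory [BO, Ho].

The simplest proof I know in the literature is the self-contained one of Stan [St], which treats spin structures ($\chi=\pm1$) and also allows cusps. Like Hejhal's, it redoes Selberg's theory for a line bundle with curvature. One passes to $D^2$, multiplies a radial kernel by spinor parallel transport, determines its action on eigenspinors of the plane, and evaluates orbital integrals containing the transport phase. In [St] the pre-trace formula is first obtained for smooth compactly supported kernels; see the account in [MS, Theorem 8].

### What is new

The contribution is a proof that needs no harmonic analysis of spinors. It makes two simplifications.

1. **A change of frame replaces the weight-one theory.** Multiplication by
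$$
M(z)=y^{-1/2}\begin{pmatrix}z&\bar z\\1&1\end{pmatrix}
$$
turns an eigenspinor into two ordinary Laplace eigenfunctions. It also turns the automorphy factor $J_\gamma(z)$ into the constant matrix $\gamma$. This takes a few lines (Lemma 1). After it, only Selberg's scalar integrals occur. Green functions, special functions, Maass Laplacians, parallel transport and radial eigenspinors are all absent.

2. **All admissible test functions are treated at once.** We need only continuity of the kernel. Mercer's theorem, applied to one positive majorant of $h$, then gives all convergence on the spectral side. There is no approximation of test functions and no preliminary bound on the growth of the eigenvalues.

The same computation shows that $\dim\ker D$ is even, for which [BS] uses the index theorem.

### Credit for the ingredients

The Abel transform, the mean value argument and the unfolding over conjugacy classes are Selberg's [Se]; see also [Ma]. They are proved below in the form needed.

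The columns of $M^{-1}$ are imaginary Killing spinors. Lemma 1 is the hyperbolic counterpart of Bär's use of Killing spinors to compute the Dirac spectrum of the sphere [Bä]. The underlying identification of flat and homogeneous bundles is classical. It is discussed by Müller [Mü], whose trace formula for non-unitary twists is not used here. The quotient $g(u)/\cosh(u/2)$ already occurs in the weight-one kernel [MS, Theorem 8]. I have not found the present derivation in the literature.

### Standard facts used

Besides calculus and the eigenbasis of §1, we use two textbook facts.

**(G)** Every $\gamma\ne1$ in $\Gamma$ is $\gamma_p^n$ for a unique primitive $\gamma_p$ and a unique $n\ge1$, and its centraliser is $\langle\gamma_p\rangle$. Also $\#\{\gamma:d(i,\gamma i)\le R\}=O(e^R)$, by comparing areas.

**(M) Mercer's theorem.** Let $X$ be a compact metric space with a finite Borel measure of full support. Suppose an integral operator on $L^2(X)$ with continuous kernel has an orthonormal basis of continuous eigenfunctions $\varphi_\nu$, with eigenvalues $a_\nu\ge0$. Then $\sum a_\nu|\varphi_\nu(x)|^2$ converges uniformly on $X$.

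We apply (M) to matrix kernels by taking $X=F\times\{1,2\}$.

## 3. The proof

### 3.1. The change of frame

**Lemma 1.** *Let $\Psi$ be a spinor with $D\Psi=\rho\Psi$, and put $\Phi=M\Psi$. Then*
$$
\Phi(\gamma z)=\chi(\gamma)\,\gamma\,\Phi(z)\quad(\gamma\in\bar\Gamma),
\qquad
\Delta\Phi=(i\rho-\rho^2)\Phi,
$$
*where $\Delta$ acts on each component separately.*

*Proof.* We have $\gamma\binom z1=(cz+d)\binom{\gamma z}1$ and $\operatorname{Im}\gamma z=y/|cz+d|^2$. Hence
$$
\gamma M(z)=M(\gamma z)J_\gamma(z)\qquad(\gamma\in\mathrm{SL}(2,\mathbb R)),\tag{1}
$$
which gives the first claim.

Write $\Psi=y^{1/2}\binom pq$. The equation $D\Psi=\rho\Psi$ becomes
$$
2y\,\partial_{\bar z}p=\rho q,\qquad 2y\,\partial_zq=-\rho p .
$$
The components of $\Phi$ are $ap+\bar aq$, with $a=z$ and $a=1$. In both cases $\partial_{\bar z}a=0$ and $\partial_z(a/y)=i\bar a/(2y^2)$. Therefore
$$
\begin{aligned}
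\Delta(ap)&=2\rho y^2\,\partial_z(qa/y)=-\rho^2ap+i\rho\,\bar aq,\\
\Delta(\bar aq)&=-2\rho y^2\,\partial_{\bar z}(p\bar a/y)=-\rho^2\bar aq+i\rho\,ap .
\end{aligned}
$$
Add the two lines. ∎

The matrix $\chi(\gamma)\gamma$ is unchanged when $\gamma$ is replaced by $-\gamma$. So it is well defined for $\gamma\in\Gamma$, as is its trace $\chi(\gamma)\operatorname{tr}\gamma$.

### 3.2. The scalar kernel

This subsection involves neither spinors nor $\Gamma$. Put
$$
t(z,w)=\frac{|z-w|^2}{\operatorname{Im}z\,\operatorname{Im}w}=4\sinh^2\frac{d(z,w)}2 .
$$
Given an admissible $h$, define an even function $G$ on $\mathbb R$, and functions $Q$ and $k$ on $[0,\infty)$, by
$$
G(u)=\frac{g(u)}{\cosh(u/2)}=Q\Big(4\sinh^2\frac u2\Big),
\qquad
k(t)=-\frac1\pi\int_{\mathbb R}Q'(t+\xi^2)\,d\xi .
$$

**Lemma 2.** *The function $k$ is continuous on $[0,\infty)$ and is $O((1+t)^{-\beta-1})$. Moreover,*
$$
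\int_{\mathbb R}k\Big(4\sinh^2\frac u2+\xi^2\Big)d\xi=G(u),\tag{2}
$$
$$
k(0)=\frac1{4\pi}\int_{\mathbb R}\rho\,h(\rho)\coth(\pi\rho)\,d\rho .\tag{3}
$$

*Proof.* Fix $0<\eta<\min(\delta,1)$ and let $u>0$. Moving the contour to $\operatorname{Im}\rho=-\beta$ shows that $g(u)$ and $g'(u)$ are $O(e^{-\beta u})$. Since $|\sin\rho u|\le|\rho u|^\eta$, we also have
$$
-g'(u)=\frac1{2\pi}\int_{\mathbb R}\rho\,h(\rho)\sin(\rho u)\,d\rho=O(u^\eta).\tag{4}
$$
At $t=4\sinh^2(u/2)$ we have $Q'(t)=G'(u)/(2\sinh u)$. Hence
$$
|Q'(t)|\le C\min\big(t^{(\eta-1)/2},\,t^{-\beta-3/2}\big).
$$
This bound decreases in $t$, and its value at $t=\xi^2$ is integrable in $\xi$. So $k$ is continuous, by dominated convergence. Its decay follows from $\int_{\mathbb R}(t+\xi^2)^{-\beta-3/2}d\xi=C't^{-\beta-1}$.

Polar coordinates give (2):
$$
\int_{\mathbb R}k(t+\xi^2)\,d\xi=-\frac1\pi\iint_{\mathbb R^2} Q'(t+\xi^2+\zeta^2)\,d\xi\,d\zeta=-\int_t^\infty Q'(s)\,ds=Q(t).
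$$

For (3), substitute $\xi=2\sinh(u/2)$ in the definition of $k(0)$, and use the identity
$$
\frac{G'(u)}{\sinh(u/2)}=g'(u)\coth\frac u2-\Big(g(u)\tanh\frac u2\Big)' .
$$
The last term integrates to zero over $(0,\infty)$, so
$$
k(0)=-\frac1{2\pi}\int_0^\infty\frac{G'(u)}{\sinh(u/2)}\,du=-\frac1{2\pi}\int_0^\infty g'(u)\coth\frac u2\,du .
$$
This integral converges absolutely. We may therefore insert $\coth(u/2)=\sum_{n\in\mathbb Z}e^{-|n|u}$ and integrate term by term. Use (4) for $n\neq0$, and $-\int_0^\infty g'=g(0)$ for $n=0$. This gives
$$
k(0)=\frac1{4\pi^2}\sum_{n\in\mathbb Z}\int_{\mathbb R}h(\rho)\,\frac{\rho^2}{\rho^2+n^2}\,d\rho .
$$
Euler's expansion $\sum_{n\in\mathbb Z}\rho^2/(\rho^2+n^2)=\pi\rho\coth(\pi\rho)$ and dominated convergence give (3). ∎

**Lemma 3.** *Let $\rho\in\mathbb R$. Suppose $f$ is smooth on $\mathbb H$, with $\Delta f=(i\rho-\rho^2)f$ and $f(w)=O(e^{d(i,w)/2})$. Then*
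$$
\int_{\mathbb H}k(t(z,w))f(w)\,d\mu(w)=\Lambda(\rho)f(z),
\qquad\text{where}\quad
\Lambda(\rho)=\int_{\mathbb R}G(u)e^{-u/2-i\rho u}\,du .
$$

*Proof.* In polar coordinates $(r,\theta)$ about $z$, the integrand is $O(e^{-(\beta+1/2)r})$ and $d\mu=\sinh r\,dr\,d\theta$. So the integral converges absolutely.

The function $f_0=y^{-i\rho}$ satisfies the same hypotheses as $f$. Let $m(r)$ be the mean of $f$ over the circle of radius $r$ about $z$. Let $m_0(r)$ be the mean of $f_0$ over the circle of radius $r$ about $i$. Both solve
$$
(\sinh r\cdot m')'=(i\rho-\rho^2)\sinh r\cdot m .
$$
Thus $\sinh r\,(m'm_0-mm_0')$ is constant, and it vanishes at $r=0$. So $m$ is a multiple of $m_0$. As $m_0(0)=1$, we get $m=f(z)m_0$.

It therefore suffices to treat $f=f_0$ and $z=i$. Put $w=e^{u/2}\xi+ie^u$. Then
$$
t(i,w)=4\sinh^2\frac u2+\xi^2,\qquad f_0(w)=e^{-i\rho u},\qquad d\mu=e^{-u/2}d\xi\,du,
$$
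and (2) gives the result. ∎

Since $G$ is even, Fourier inversion gives
$$
\tfrac12\big(\Lambda(\rho)+\Lambda(-\rho)\big)=\int_{\mathbb R}G(u)\cosh\frac u2\,\cos(\rho u)\,du=h(\rho).\tag{5}
$$
This is the reason for dividing $g$ by $\cosh(u/2)$.

### 3.3. The pre-trace formula

**Proposition 4.** *For every admissible $h$ and every $z\in F$,*
$$
\sum_\nu h(\lambda_\nu)\,|\Psi_\nu(z)|^2=\sum_{\gamma\in\Gamma}\chi(\gamma)\operatorname{tr}(\gamma)\;k(t(z,\gamma z)).\tag{6}
$$
*Both series converge absolutely and uniformly on $F$.*

*Proof.* For $z,w\in F$ define
$$
K(z,w)=M(z)^{-1}\Big(\sum_{\gamma\in\Gamma}k(t(z,\gamma w))\,\chi(\gamma)\gamma\Big)M(w).
$$
The Hilbert–Schmidt norms satisfy $\|\gamma\|^2=2\cosh d(i,\gamma i)$ and $\|M(w)\|^2=4\cosh d(i,w)$. By Lemma 2, the term indexed by $\gamma$ is $O(e^{-(\beta+1/2)d(i,\gamma i)})$, uniformly on $F\times F$. Since $\beta>\frac12$, (G) shows that the series converges absolutely and uniformly. So $K$ is continuous. Let $T$ be the operator on $L^2(F,\mathbb C^2)$ with kernel $K$.

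Let $\Psi$ be an eigenspinor with eigenvalue $\rho$. The function $|\Psi|$ is $\Gamma$-invariant, hence bounded, so $\Phi=M\Psi$ is $O(e^{d(i,w)/2})$. Lemma 1 lets us unfold the sum and apply Lemma 3 to each component of $\Phi$:
$$
T\Psi(z)=M(z)^{-1}\int_{\mathbb H}k(t(z,w))\,\Phi(w)\,d\mu(w)=\Lambda(\rho)\Psi(z).
$$
The same applies to $\sigma\Psi$, which has eigenvalue $-\rho$. By (5),
$$
h(D)=\tfrac12(T+\sigma T\sigma).
$$
Thus, for every admissible $h$, the operator $h(D)$ has the continuous kernel $\frac12(K+\sigma K\sigma)$.

In particular, $h_0(D)$ has a continuous kernel for the admissible function $h_0(\rho)=(\rho^2+4\beta^2)^{-1-\delta/2}$, which is positive on $\mathbb R$. By (M), the series $\sum h_0(\lambda_\nu)|\Psi_\nu(z)|^2$ converges uniformly.

On $\mathbb R$ we have $|h|\le Ch_0$. By Cauchy–Schwarz, $\sum h(\lambda_\nu)\Psi_\nu(z)\Psi_\nu(w)^*$ therefore converges absolutely and uniformly on $F\times F$. Its sum is another continuous kernel for $h(D)$, so
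$$
\sum_\nu h(\lambda_\nu)\Psi_\nu(z)\Psi_\nu(w)^*=\tfrac12\big(K(z,w)+\sigma K(z,w)\sigma\big).\tag{7}
$$
Set $w=z$ and take the matrix trace. The conjugations by $\sigma$ and by $M(z)$ drop out, leaving (6). ∎

### 3.4. Integration

Integrate (6) over $F$. Absolute and uniform convergence justifies the rearrangements below, and shows that the resulting series converge absolutely.

The left side gives $\sum_\nu h(\lambda_\nu)$. On the right, $\gamma=1$ gives $2A(F)k(0)$.

By (G), every other element of $\Gamma$ is uniquely of the form $\alpha^{-1}\gamma_p^n\alpha$. Here $\gamma_p$ runs over representatives of the primitive classes, $n\ge1$, and $\alpha\in\langle\gamma_p\rangle\backslash\Gamma$. The factor $\chi(\gamma)\operatorname{tr}\gamma$ is a class function, and the sets $\alpha F$ together form a fundamental domain for $\langle\gamma_p\rangle$. So the class of $\gamma_p^n$ contributes
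$$
\chi(\gamma_p^n)\operatorname{tr}(\gamma_p^n)\int_{\langle\gamma_p\rangle\backslash\mathbb H}k(t(z,\gamma_p^nz))\,d\mu(z).
$$

Conjugate $\gamma_p$ to $\operatorname{diag}(e^{l_p/2},e^{-l_p/2})$, and put $L=nl_p$. Then $\gamma_p^nz=e^Lz$ and $\operatorname{tr}\gamma_p^n=2\cosh(L/2)$. We may integrate over the strip $1\le y<e^{l_p}$. With $\xi=2\sinh(L/2)\,x/y$,
$$
t(z,e^Lz)=4\sinh^2\frac L2+\xi^2,\qquad d\mu=\frac{d\xi}{2\sinh(L/2)}\,\frac{dy}y .
$$
By (2), the contribution equals
$$
\chi(\gamma_p^n)\cdot2\cosh\frac L2\cdot\frac{l_p\,G(L)}{2\sinh(L/2)}=\chi(\gamma_p^n)\,\frac{l_p\,g(L)}{\sinh(L/2)} .
$$
Together with (3), this proves
$$
\sum_\nu h(\lambda_\nu)=\frac{A(F)}{2\pi}\int_{\mathbb R}\rho\,h(\rho)\coth(\pi\rho)\,d\rho
+\sum_{\{\gamma_p\}}\sum_{n\ge1}\chi(\gamma_p^n)\,\frac{l_p\,g(nl_p)}{\sinh(nl_p/2)} .
$$
The spectrum is symmetric and $h$ is even, so the left side is $2\sum_mh(\rho_m)$. Dividing by $2$ proves the theorem. ∎

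### 3.5. The number of zero modes is even

This fact is needed only to give meaning to "half of the zero eigenvalues" in the statement.

Multiply (7) by $\sigma$, set $w=z$, take the trace and integrate over $F$. Since $\sigma\Psi_\nu\perp\Psi_\nu$ when $\lambda_\nu\ne0$, we obtain
$$
h(0)\operatorname{tr}(\sigma|_{\ker D})=\int_F\sum_{\gamma\in\Gamma}\chi(\gamma)\,s_\gamma(z)\,k(t(z,\gamma z))\,d\mu(z),
$$
where $s_\gamma(z)=\operatorname{tr}\big(\sigma M(z)^{-1}\gamma M(z)\big)$.

The identity term vanishes because $\operatorname{tr}\sigma=0$. By (1), $s_{\alpha^{-1}\gamma\alpha}(z)=s_\gamma(\alpha z)$ for all $\alpha\in\mathrm{SL}(2,\mathbb R)$, so the other terms unfold as in §3.4. For $\gamma=\operatorname{diag}(e^{L/2},e^{-L/2})$, direct multiplication gives
$$
s_\gamma(z)=-2i\,\frac xy\,\sinh\frac L2=-i\xi .
$$
This is odd in $\xi$, so every class contributes zero. Choosing $h$ with $h(0)\ne0$ gives $\operatorname{tr}(\sigma|_{\ker D})=0$. Since $\sigma^2=I$, the dimension of $\ker D$ is even. ∎
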